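\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.775]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\bg}{\mathbf g}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\co}{\operatorname{co}}
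\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\argmax}{\operatorname*{arg\,max}}

\title[The many-particle limit of the Cermelli--Gurtin model]{Screw dislocations on glide directions: the many-particle limit of the Cermelli--Gurtin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cermelli--Gurtin model for $n$ screw dislocations of equal sign is studied in the limit $n\to\infty$. The interaction is the unregularised Coulomb force, and the velocity is a discontinuous, set-valued function of the force. It is proved that, for arbitrary initial configurations and for all times, the empirical measures converge along a subsequence to a dislocation density which obeys the same maximal dissipation criterion. The result holds for every coercive maximal monotone mobility law and requires no regularity of the limit. For well-prepared data in the plane, the glide-constrained minimising-movement scheme of Bonaschi, van Meurs and Morandotti converges to the same continuum model, with no relation between $n$ and the time step. Both results rest on a three-point inequality of Melnikov type, which also yields the chain rule for the logarithmic energy along curves of singular measures.
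\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the model of Cermelli and Gurtin \cite{CG99} for the motion of screw dislocations, in the limit in which their number $n$ tends to infinity. In this model a dislocation does not follow the Peach--K\"ohler force. It selects, among finitely many \emph{glide directions}, the one along which it dissipates most. For fixed $n$, the model was formulated and solved as a differential inclusion in \cite{BFLM15}. It was derived from lattice models in \cite{ADGP16,ADGP17}, and from a time-discrete scheme with steps along glide directions by Bonaschi, van Meurs and Morandotti \cite{BvMM17}.

Plastic flow, however, is the collective motion of very many dislocations, and it is described in terms of densities. This leads to the following question:
\smallskip
\begin{quote}
\centering
\emph{Does the maximal dissipation criterion survive the passage from individual dislocations to dislocation densities?}
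\end{quote}
\medskip
The answer is not evident. The force on a dislocation consists of a mean field and a singular contribution from its neighbours. The latter cancels in averages, but it need not be small: in a row of dislocations with spacing $1/n$, a single neighbour acts as strongly as the mean field. A nonlinear law could convert these oscillations into a different effective law, or into pinning.

We prove that, for dislocations of equal sign, this never happens. The reason is that \emph{short-range forces do no work in the limit}, whatever the initial arrangement of the dislocations.

Sections \ref{ssec:mob}--\ref{ssec:cont} introduce the models and the earlier work on them. Section \ref{ssec:ex} gives an example, and Section \ref{ssec:res} describes the results.

\subsection{Mobility laws}\label{ssec:mob}

Let $\cG\subset\mathbb S^1$ be a finite set of glide directions which spans $\R^2$ and satisfies $\cG=-\cG$. Let $\|\cdot\|$ be the norm with unit ball $\co\cG$, and let $\|\xi\|_*=\max_{\bg\in\cG}\bg\cdot\xi$ be its dual. We set $\psi:=\frac12\|\cdot\|^2$, so that $\psi^*=\frac12\|\cdot\|_*^2$. The velocities which the maximal dissipation criterion allows under a force $\xi$ form the set
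\begin{equation}\label{eq:CG}
 \cA_\cG(\xi):=\co\Big\{(\bg\cdot\xi)\,\bg\ \Big|\ \bg\in\argmax_{\tilde\bg\in\cG}\tilde\bg\cdot\xi\Big\}=\partial\psi^*(\xi);
\end{equation}
see \cite[Section 2.3]{BvMM17}. The convex hull accounts for \emph{fine cross-slip}, a rapid alternation between two glide directions.

More generally, we call $\cA\subset\R^2\times\R^2$ a \emph{mobility law} if it is a maximal monotone graph and there are $c_0>0$ and $c_1\ge0$ such that
\begin{equation}\label{eq:coerc}
 \xi\cdot\eta\ \ge\ c_0\big(|\xi|^2+|\eta|^2\big)-c_1\qquad\text{whenever }\eta\in\cA(\xi).
\end{equation}
Besides \eqref{eq:CG}, this includes glide with a Peierls threshold $p>0$, for which $\cA$ is the subdifferential of $\frac12(\|\cdot\|_*-p)_+^2$. It also includes laws which have no dissipation potential.

\subsection{The particle model}\label{ssec:part}

The cross-section $\Omega$ of the crystal is either $\R^2$ or a bounded Lipschitz domain. We set
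\[
 L(x):=-\log|x|,\qquad K(x):=-\nabla L(x)=\frac{x}{|x|^2},\qquad K(0):=0 .
\]
The force which a dislocation at $y$ exerts at $x$ is
\[
 k(x,y):=K(x-y)+r(x,y).
\]
If $\Omega=\R^2$, then $r:=0$. Otherwise $r:=-\nabla_xG_{\rm reg}$, where $L(x-y)+G_{\rm reg}(x,y)$ is the Dirichlet Green's function of $\Omega$. For simply connected $\Omega$ this describes a traction-free boundary \cite{HM17}. The function $r(x,\cdot)$ is harmonic with boundary values $-K(x-\cdot)$. Hence, in both cases, $r$ is continuous and
\begin{equation}\label{eq:kprop}
 |r(x,y)|\le\frac1{\dist(x,\partial\Omega)},\qquad k(x,y)\to0\ \text{ as $y$ leaves every compact subset of }\Omega,
\end{equation}
where the convergence is locally uniform in $x\in\Omega$.

Given a bounded continuous applied force $F:[0,\infty)\times\Omega\to\R^2$, the dislocations move according to
\begin{equation}\label{eq:part}
 \dot z_i(t)\in\cA\big(f_i(t)\big),\qquad f_i(t):=\frac1n\sum_{j\in I(t)}k\big(z_i(t),z_j(t)\big)+F\big(t,z_i(t)\big),\qquad i\in I(t).
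\end{equation}
Here $I(t)\subset\{1,\dots,n\}$ labels the dislocations present at time $t$. If $\Omega=\R^2$, all of them are present. Otherwise a dislocation is absorbed, and removed for good, as soon as its distance to $\partial\Omega$ is at most $\delta_n$. The numbers $\delta_n>0$ tend to $0$ at an arbitrary rate. A \emph{solution} consists of locally Lipschitz curves which satisfy \eqref{eq:part} for a.e.~$t>0$, such that the points $z_i(t)$, $i\in I(t)$, are distinct for every $t\ge0$. Solutions exist globally (Remark \ref{rem:exist}), but they need not be unique. Their empirical measure is
\[
 \mu_n(t):=\frac1n\sum_{i\in I(t)}\delta_{z_i(t)} .
\]

We also consider the minimising-movement scheme of \cite{BvMM17}, here without any regularisation of the energy. Let $\Omega=\R^2$ and $F=-\nabla V$. For $\bZ=(z_1,\dots,z_n)$ we set
\[
 E_n(\bZ):=\frac1{2n^2}\sum_{i\ne j}L(z_i-z_j)+\frac1n\sum_{i}V(z_i)\in(-\infty,\infty].
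\]
Let $D^2(\bZ,\bY):=\sum_i|y_i-z_i|^2$ if $y_i-z_i\in\R\cG$ for all $i$, and $D^2(\bZ,\bY):=\infty$ otherwise. The $D$-MMS with time step $\tau$ is
\begin{equation}\label{eq:MMS}
 \bZ^{m+1}\in\argmin_{\bY\in(\R^2)^n}\Big[\frac{D^2(\bZ^m,\bY)}{2n\tau}+E_n(\bY)\Big],\qquad m=0,1,2,\dots
\end{equation}
Note that $D$ is not a metric.

\subsection{The continuum model}\label{ssec:cont}

The candidate limit of \eqref{eq:part} and \eqref{eq:MMS} is
\begin{equation}\label{eq:cont}
 \partial_t\rho+\dv(\rho v)=0,\qquad v\in\cA(f),\qquad f=\int_\Omega k(\cdot,y)\,d\rho_t(y)+F .
\end{equation}
For singular $\rho_t$ the integral is a weak principal value; see Definition \ref{def:force}.

The known derivations of equations of this type from the planar Coulomb force concern \emph{linear} mobility laws, and follow two routes. The first is compactness, based on the symmetrisation of Delort and Schochet \cite{Del91,Sch96}; see \cite{LZ00} for the dissipative case. It identifies the weak limit of the forces, which determines the velocity only if $\cA$ is linear. The second is comparison with a given solution of the limit equation, as in the modulated energy method \cite{Due16,Ser20} and the recent works \cite{JQWZ26,NS26}. It gives rates, but it needs a regular solution, or at least a bounded density. For the law \eqref{eq:CG} the velocity jumps wherever the active glide direction changes, even if $\rho$ is smooth.

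Many-particle limits for dislocations have also been obtained for regularised interactions \cite{GvMPS20}, in one dimension \cite{vMPP22}, and for quasi-static evolutions confined to slip planes \cite{MPS17}. We are not aware of an earlier result for the Cermelli--Gurtin model.

\subsection{Illustration: a point source}\label{ssec:ex}

\begin{example}\label{ex:source}
Let $\Omega=\R^2$, $F=0$ and $\cA=\cA_\cG$. Let $\mathbf e$ be a glide direction and $\kappa:=1$. Alternatively, let $\mathbf e\in\mathbb S^1$ bisect two adjacent glide directions which enclose the angle $2\alpha$, and let $\kappa:=\cos^2\alpha$. In both cases $\kappa s\mathbf e\in\cA_\cG(s\mathbf e)$ for all $s\in\R$. The zeros $x_1,\dots,x_n$ of the $n$th Hermite polynomial satisfy Stieltjes' relation $\sum_{j\neq i}(x_i-x_j)^{-1}=x_i$. Therefore
\[
 z_i(t):=\sqrt{2\kappa(t+1/n)/n}\ x_i\,\mathbf e
\]
solves \eqref{eq:part}. The measures $\mu_n(t)$ converge to the semicircle law of radius $2\sqrt{\kappa t}$ on the line $\R\mathbf e$, and $\frac1n\sum_i|f_i(t)|^2\to1/(4\kappa t)$. For the second choice of $\mathbf e$, all the motion is fine cross-slip.

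Thus the limit may be concentrated on a curve for all times, and its dissipation need not be integrable at $t=0$. Moreover, different choices of $\mathbf e$ give different limits with the same initial datum $\delta_0$.
\end{example}

\subsection{Results and comments}\label{ssec:res}

The main result is Theorem \ref{thm:main}. It states that, for every mobility law, every sequence of solutions to \eqref{eq:part} has a subsequence which converges for all $t\ge0$ to a solution of \eqref{eq:cont}. The forces, the fluxes and the dissipated power converge as well. Nothing is assumed on the energy or the separation of the initial positions. In particular, \eqref{eq:cont} has a global solution for every initial probability measure.

Theorem \ref{thm:MMS} states that, for well-prepared data, the $D$-MMS converges to \eqref{eq:cont} as $n\to\infty$ and $\tau\to0$ at arbitrary relative rates. It carries \cite[Theorem 3.1]{BvMM17}, which concerns fixed $n$ and a $C^1$ energy, to the singular energy and to the space of measures.

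Behind both theorems is Lemma \ref{lem:key}: for any finite positive measure, the $L^2$ norm of the regularised force is at most twice that of the true force. It implies the chain rule for the logarithmic energy without any regularity of the measures (Theorem \ref{thm:chain}). This energy is not displacement convex in the plane, so the chain rule of \cite{AGS08} does not apply to it.

We add some comments on the scope of the results and on the origin of the methods.
\begin{itemize}
\item By Example \ref{ex:source}, subsequences and singular limits cannot be avoided. In Section \ref{ssec:full} we show that the full sequence converges if \eqref{eq:cont} has a sufficiently regular solution and the initial energies and first moments are bounded.
\item In a bounded domain we derive \eqref{eq:cont} in the interior. We do not identify a boundary condition.
\item The proof is local. If both signs are present, it applies in regions occupied by only one of them (Section \ref{ssec:signs}). It says nothing about regions in which they mix.
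\item The positivity of the Cauchy kernel symmetrised over three points was discovered by Melnikov \cite{Mel95}. It gives $L^2$ estimates for truncated Cauchy integrals, with an error controlled by a linear growth bound on the measure \cite{MV95,Tol14}. See \cite{TV06} for measures with vanishing principal value, and \cite{BCF18} for a use of this positivity in Coulomb dynamics. The new point in Lemma \ref{lem:three} is an inequality for one singular and one regularised kernel which has no error term, so that no growth bound is needed.
\item We identify the mobility law by Minty's argument \cite{Min62} in Theorem \ref{thm:main}, and by the energy-dissipation argument of Sandier and Serfaty \cite{SS04} in Theorem \ref{thm:MMS}.
\end{itemize}

Section \ref{sec:prel} contains the solution concept and the basic estimates. Theorems \ref{thm:main} and \ref{thm:MMS} are stated and proved in Sections \ref{sec:main} and \ref{sec:MMS}. Section \ref{sec:gen} treats the two extensions mentioned above.

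\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Measures are non-negative unless stated otherwise. Vague and narrow convergence refer to test functions in $C_c$ and $C_b$, respectively. We use the following symbols.
\begin{center}
\begin{tabular}{ll}
$L_\e$ & regularised potential; $L_\e(x):=-\frac12\log(|x|^2+\e^2)$\\
$K_\e$ & regularised force; $K_\e(x):=-\nabla L_\e(x)=x/(|x|^2+\e^2)$, so that $|K_\e|\le1/(2\e)$\\
$S_\e$ & short-range potential; $S_\e:=L-L_\e\ge0$ on $\R^2\setminus\{0\}$, and $S_\e(0):=0$\\
$\cW$ & interaction energy; $\cW(\rho):=\frac12\iint L(x-y)\,d\rho\,d\rho$, with $L(0)=\infty$\\
$\cW_\e$ & the same energy with $L_\e$ in place of $L$\\
$\|\cdot\|_\nu$ & norm of $L^2(\nu)$\\
$f_n$, $v_n$ & force and velocity fields; $f_n(t,z_i(t)):=f_i(t)$ and $v_n(t,z_i(t)):=\dot z_i(t)$
\end{tabular}
\end{center}

We use two standard facts (cf.~\cite[Sections 5.1 and 5.4]{AGS08}). Let $\sigma_n\to\sigma$ vaguely on an open set $O\subset\R^d$, with bounded masses.
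\begin{itemize}
\item[(F1)] If $\Lambda$ is bounded, Borel, continuous $\sigma$-a.e., and tends to $0$ outside the compact subsets of $O$, then $\int\Lambda\,d\sigma_n\to\int\Lambda\,d\sigma$.
\item[(F2)] If $\|u_n\|_{\sigma_n}\le C$, then along a subsequence $u_n\sigma_n\to u\sigma$ vaguely for some $u\in L^2(\sigma)$. Moreover, $\int\chi(u)\,d\sigma\le\liminf\int\chi(u_n)\,d\sigma_n$ for every convex $\chi:\R^2\to[0,\infty)$.
\end{itemize}

\subsection{Forces and solutions}

For a finite measure $\rho$ and a Lipschitz field $\varphi:\R^2\to\R^2$ we set
\begin{equation}\label{eq:cK}
 \langle\cK(\rho),\varphi\rangle:=\frac12\iint K(x-y)\cdot\big(\varphi(x)-\varphi(y)\big)\,d\rho(x)\,d\rho(y).
\end{equation}
The integrand is bounded by $\Lip\varphi$ and is continuous off the diagonal.

\begin{definition}[Force of a measure]\label{def:force}
A finite measure $\rho$ on $\Omega$ has \emph{self-force} $h\in L^2_{\rm loc}(\Omega,\rho;\R^2)$ if
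\begin{equation}\label{eq:self}
 \langle\cK(\rho),\varphi\rangle=\int h\cdot\varphi\,d\rho\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\R^2).
\end{equation}
Its \emph{force} at time $t$ is then $f:=h+\int r(\cdot,y)\,d\rho(y)+F(t,\cdot)$.
\end{definition}

For bounded densities and for empirical measures, $h=K*\rho$. In particular, the force of $\mu_n(t)$ is $f_n(t,\cdot)$. By dominated convergence, \eqref{eq:self} extends to Lipschitz fields with compact support in $\Omega$. If $\Omega=\R^2$ and $h\in L^2(\rho)$, it extends to all bounded Lipschitz fields.

\begin{definition}[Solution to the continuum model]\label{def:sol}
A vaguely continuous curve $(\rho_t)_{t\ge0}$ of measures on $\Omega$ of mass at most $1$ is a solution to \eqref{eq:cont} if there are $f,v\in L^2_{\rm loc}((0,\infty)\times\Omega,\rho_t\,dt;\R^2)$ such that
\begin{itemize}
\item[(i)] $\partial_t\rho+\dv(\rho v)=0$ in the sense of distributions on $(0,\infty)\times\Omega$;
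\item[(ii)] for a.e.~$t$, the measure $\rho_t$ has no atoms and has force $f(t,\cdot)$;
\item[(iii)] $v\in\cA(f)$ holds $\rho_t\,dt$-almost everywhere.
\end{itemize}
\end{definition}

\begin{remark}[Existence for the particle model]\label{rem:exist}
By \eqref{eq:coerc}, $|\eta|\le C(1+|\xi|)$ and $|\xi|\le C(1+|\eta|)$ on the graph of $\cA$. Hence $\cA$ is everywhere defined and upper semicontinuous, with compact convex values \cite{Bre73}. Local solutions with distinct initial positions therefore exist \cite[\S7]{Fil88}. Let
\[
 W_n:=\frac1{2n^2}\Big(\sum_{i\ne j}L(z_i-z_j)+\sum_{i,j}G_{\rm reg}(z_i,z_j)\Big),
\]
with $G_{\rm reg}:=0$ if $\Omega=\R^2$. Between absorption times,
\begin{equation}\label{eq:Wn}
 \frac{dW_n}{dt}=-\int(f_n-F)\cdot v_n\,d\mu_n\le C-\frac{c_0}2\int\big(|f_n|^2+|v_n|^2\big)\,d\mu_n .
\end{equation}
We have $L(x-y)\ge-|x|-|y|$, and $G_{\rm reg}$ is bounded at distance at least $\delta_n$ from $\partial\Omega$. So \eqref{eq:Wn} excludes collisions and escape to infinity in finite time. As there are at most $n$ absorptions, the solutions are global.
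\end{remark}

\subsection{Basic estimates}

For odd kernels $M,N:\R^2\to\R^2$ and $x_1,x_2,x_3\in\R^2$, let
\[
 P(M,N):=\sum_{(i,j,l)}M(x_i-x_j)\cdot N(x_i-x_l),
\]
where the sum runs over the six permutations of $(1,2,3)$.

\begin{lemma}[Three-point inequality]\label{lem:three}
Let $\e>0$, and let $x_1,x_2,x_3\in\R^2$ be not all equal. Set $a:=|x_2-x_3|^2$, $b:=|x_1-x_3|^2$, $c:=|x_1-x_2|^2$ and $\Pi:=(a+\e^2)(b+\e^2)(c+\e^2)$. Then
\begin{equation}\label{eq:three}
 P(K,K_\e)\ \ge\ \frac12P(K_\e,K_\e)+\frac{2\e^4}\Pi .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the points are distinct. All sums below are cyclic in $(a,b,c)$, and $\sigma:=a+b+c$. Since $2(x_1-x_2)\cdot(x_1-x_3)=b+c-a$, we have
\begin{equation}\label{eq:Pee}
 P(K_\e,K_\e)=\frac1\Pi\sum(a+\e^2)(b+c-a)=\frac{\Delta+\e^2\sigma}\Pi,\qquad\Delta:=\sum a(b+c-a).
\end{equation}
By Heron's formula, $\Delta$ is $16$ times the squared area of the triangle, so $\Delta\ge0$. From $K(x)=(1+\e^2|x|^{-2})K_\e(x)$ we obtain
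\[
 P(K,K_\e)-P(K_\e,K_\e)=\frac{\e^2}{2\Pi}\sum(a+\e^2)(b+c-a)\Big(\frac1b+\frac1c\Big).
\]
In this sum the factor $1/a$ is multiplied by
\[
 (b+\e^2)(c+a-b)+(c+\e^2)(a+b-c)=a(b+c)-(b-c)^2+2\e^2a .
\]
Hence the sum equals $2\sigma+6\e^2-\sum(b-c)^2/a$. Next, $b-c=(x_2-x_3)\cdot(2x_1-x_2-x_3)$, and thus
\[
 \frac{(b-c)^2}a\le|2x_1-x_2-x_3|^2=2b+2c-a .
\]
It follows that $\sum(b-c)^2/a\le3\sigma$. Together with \eqref{eq:Pee} this gives
\[
 P(K,K_\e)\ge\frac{\Delta+\frac12\e^2\sigma+3\e^4}\Pi\ge\frac12P(K_\e,K_\e)+\frac{3\e^4}\Pi .
\]

If two points coincide, say $x_2=x_3$, then $P(K,K_\e)=2/(b+\e^2)$, $P(K_\e,K_\e)=2b/(b+\e^2)^2$ and $\Pi=\e^2(b+\e^2)^2$. Then \eqref{eq:three} reduces to $2b+2\e^2\ge b+2\e^2$.
\end{proof}

\begin{lemma}[The force controls all scales]\label{lem:key}
Let $\nu$ be a finite measure on $\R^2$ with self-force $h\in L^2(\nu)$. Set $m_\e(x):=\nu(\{y\mid0<|y-x|\le\e\})$. Then, for every $\e>0$,
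\begin{equation}\label{eq:key}
 \|K_\e*\nu\|_\nu\le2\|h\|_\nu,\qquad\|m_\e\|_\nu\le6\e\|h\|_\nu,\qquad\|S_\e*\nu\|_\nu\le10\e\|h\|_\nu .
\end{equation}
Moreover, $K_\e*\nu\rightharpoonup h$ weakly in $L^2(\nu)$ as $\e\to0$.
\end{lemma}

\begin{proof}
The field $\varphi:=K_\e*\nu$ is bounded and Lipschitz, so it is admissible in \eqref{eq:self}. We have $\langle\cK(\nu),\varphi\rangle=\frac12\int q\,d\nu^{\otimes3}$ with the bounded function
\[
 q(x_1,x_2,x_3):=K(x_1-x_2)\cdot\big(K_\e(x_1-x_3)-K_\e(x_2-x_3)\big).
\]
The sum of $q$ over the three cyclic permutations of its arguments is $P(K,K_\e)$. Therefore
\[
 \int h\cdot\varphi\,d\nu=\frac16\int P(K,K_\e)\,d\nu^{\otimes3},\qquad\text{and similarly}\qquad\|\varphi\|_\nu^2=\frac16\int P(K_\e,K_\e)\,d\nu^{\otimes3}.
\]
Both integrands vanish when $x_1=x_2=x_3$. If $0<|x_2-x_1|\le\e$ and $0<|x_3-x_1|\le\e$, then $\Pi\le20\e^6$. Integrating \eqref{eq:three}, we find
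\[
 \|h\|_\nu\|\varphi\|_\nu\ge\frac12\|\varphi\|_\nu^2+\frac{\|m_\e\|_\nu^2}{60\e^2}.
\]
Hence $\|\varphi\|_\nu\le2\|h\|_\nu$ and $\|m_\e\|_\nu^2\le30\e^2\|h\|_\nu^2$.

For $x\ne0$ we have $S_\e(x)=\int_{|x|}^\infty\frac{\e^2\,ds}{s(s^2+\e^2)}$, so that $S_\e*\nu=\int_0^\infty m_s\,\frac{\e^2\,ds}{s(s^2+\e^2)}$. Minkowski's inequality yields
\[
 \|S_\e*\nu\|_\nu\le6\|h\|_\nu\int_0^\infty\frac{\e^2\,ds}{s^2+\e^2}=3\pi\e\|h\|_\nu .
\]

Finally, for any $\zeta\in C_c^\infty(\R^2;\R^2)$, dominated convergence gives
\[
 \int(K_\e*\nu)\cdot\zeta\,d\nu=\frac12\iint K_\e(x-y)\cdot\big(\zeta(x)-\zeta(y)\big)\,d\nu\,d\nu\xrightarrow{\e\to0}\int h\cdot\zeta\,d\nu .
\]
Since $K_\e*\nu$ is bounded in $L^2(\nu)$, the weak convergence follows.
\end{proof}

\begin{lemma}[Localisation]\label{lem:loc}
Let $\rho$ be a measure on $\Omega$ of mass at most $1$, with force $f$ at time $t$. Let $w\in C_c^\infty(\Omega;[0,1])$. Then $\nu:=w\rho$, as a measure on $\R^2$, has self-force $wf+R_w[\rho]\in L^2(\nu)$, where
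\begin{equation}\label{eq:R}
 R_w[\rho](x):=\int\big[w(y)K(x-y)-w(x)k(x,y)\big]\,d\rho(y)-w(x)F(t,x).
\end{equation}
Moreover, $|R_w[\rho]|\le\Lambda_w:=\|\nabla w\|_\infty+\|F\|_\infty+1/\dist(\supp w,\partial\Omega)$. If $\Omega=\R^2$ and $f\in L^2(\rho)$, the same holds for constant $w\in[0,1]$.
\end{lemma}

\begin{proof}
Since $K$ is odd, \eqref{eq:cK} gives, for $\varphi\in C_c^\infty(\R^2;\R^2)$,
\[
 \langle\cK(\nu),\varphi\rangle-\langle\cK(\rho),w^2\varphi\rangle=\iint\big(w(y)-w(x)\big)K(x-y)\cdot\varphi(x)\,d\rho(y)\,d\nu(x).
\]
Hence, if $h$ is the self-force of $\rho$, that of $\nu$ is $w(x)h(x)+\int(w(y)-w(x))K(x-y)\,d\rho(y)$. This equals $wf+R_w[\rho]$. The integrand in \eqref{eq:R} is $(w(y)-w(x))K(x-y)-w(x)r(x,y)$, so the bound follows from \eqref{eq:kprop}.
\end{proof}

A first consequence of Lemma \ref{lem:key} is the chain rule.

\begin{theorem}[Chain rule for the logarithmic energy]\label{thm:chain}
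Let $(\rho_t)_{t\in[0,T]}$ be a narrowly continuous curve of probability measures on $\R^2$ with $\partial_t\rho+\dv(\rho v)=0$. Suppose that $\rho_0$ has finite first moment and $\cW(\rho_0)<\infty$. Suppose also that $\rho_t$ has a self-force $h_t\in L^2(\rho_t)$ for a.e.~$t$, and that
\[
 \int_0^T\big(1+\|h_t\|_{\rho_t}\big)\|v_t\|_{\rho_t}\,dt<\infty .
\]
Then, for all $t\in[0,T]$,
\[
 \cW(\rho_t)=\cW(\rho_0)-\int_0^t\!\!\int h_s\cdot v_s\,d\rho_s\,ds .
\]
\end{theorem}

\begin{proof}
The first moments of $\rho_t$ are bounded, and $\rho_t\otimes\rho_t$ solves the continuity equation with velocity $(v_t(x),v_t(y))$. We test it with the smooth Lipschitz function $L_\e(x-y)$ and obtain
\[
 \cW_\e(\rho_t)=\cW_\e(\rho_0)-\int_0^t\!\!\int(K_\e*\rho_s)\cdot v_s\,d\rho_s\,ds .
\]
As $\e\downarrow0$, we have $\cW_\e\uparrow\cW$ by monotone convergence. By Lemma \ref{lem:key}, the inner integral converges to $\int h_s\cdot v_s\,d\rho_s$ for a.e.~$s$, and its modulus is at most $2\|h_s\|_{\rho_s}\|v_s\|_{\rho_s}$. We conclude by dominated convergence.
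\end{proof}

\section{Convergence of the particle model to the continuum model}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Omega$ be $\R^2$ or a bounded Lipschitz domain. Let $\cA$ be a mobility law, let $F$ be bounded and continuous, and let $\delta_n\to0$. For each $n$ take any solution to \eqref{eq:part}. Then there are a subsequence and a solution $(\rho_t)_{t\ge0}$ to \eqref{eq:cont}, with force $f$ and velocity $v$, such that
\[
 \mu_n(t)\to\rho_t\quad\text{vaguely in }\Omega\quad\text{for every }t\ge0,
\]
and, vaguely in $(0,\infty)\times\Omega$,
\begin{equation}\label{eq:conv}
 f_n\,\mu_n\,dt\to f\rho_t\,dt,\qquad v_n\,\mu_n\,dt\to v\rho_t\,dt,\qquad(f_n\cdot v_n)\,\mu_n\,dt\to(f\cdot v)\,\rho_t\,dt .
\end{equation}
If $\Omega=\R^2$ and the measures $\mu_n(0)$ are tight, then all $\rho_t$ are probability measures and $\mu_n(t)\to\rho_t$ narrowly.
\end{theorem}

The proof uses two estimates on the particle system. A \emph{cut-off function} is a function $w\in C_c^\infty((0,\infty)\times\Omega;[0,1])$. If $\Omega=\R^2$, we also allow functions $w\in C_c^\infty((0,\infty);[0,1])$ of time alone. We always take $n$ so large that the spatial support of $w$ has distance greater than $\delta_n$ from $\partial\Omega$. We apply Lemma \ref{lem:loc} at each time, and $\Lambda_w$ now denotes the supremum in time of the constant in that lemma.

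\begin{lemma}[Work of the short-range forces]\label{lem:work}
Let $w,\tilde w$ be cut-off functions with $\tilde w=1$ on $\supp w$, both supported in a time interval of length $\ell$. Set $\nu_n:=w\mu_n$ and
\[
 X:=\iint_{\supp\tilde w}\big(|f_n|^2+|v_n|^2\big)\,d\mu_n\,dt .
\]
Then, for every $\e>0$,
\begin{multline}\label{eq:work}
 \bigg|\iint w^2f_n\cdot v_n\,d\mu_n\,dt-\iint\big(K_\e*\nu_n-R_w[\mu_n]\big)\cdot v_n\,d\nu_n\,dt\bigg|\\
 \le10\e\big(\|\partial_tw\|_\infty\ell^{1/2}+\|\nabla w\|_\infty X^{1/2}\big)\big(X^{1/2}+\Lambda_{\tilde w}\ell^{1/2}\big).
\end{multline}
\end{lemma}

\begin{proof}
The localised short-range energy
\[
 t\mapsto\frac1{2n^2}\sum_{i\ne j\in I(t)}w(t,z_i)\,w(t,z_j)\,S_\e(z_i-z_j)
\]
is Lipschitz and has compact support, so its derivative has integral zero. Since $\nabla S_\e=-(K-K_\e)$ away from the origin, this means that
\begin{equation}\label{eq:id}
 \iint\big((K-K_\e)*\nu_n\big)\cdot v_n\,d\nu_n\,dt=\iint(\partial_tw+\nabla w\cdot v_n)\,(S_\e*\nu_n)\,d\mu_n\,dt .
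\end{equation}
By Lemma \ref{lem:loc}, $K*\nu_n=wf_n+R_w[\mu_n]$ holds $\nu_n$-a.e. Hence the left-hand side of \eqref{eq:id} is the difference to be estimated.

Let $\tilde\nu_n:=\tilde w\mu_n$. Then $0\le S_\e*\nu_n\le S_\e*\tilde\nu_n$, and $\mu_n=\tilde\nu_n$ on $\supp w$. Lemmas \ref{lem:key} and \ref{lem:loc} give
\[
 \bigg(\iint_{\supp w}|S_\e*\nu_n|^2\,d\mu_n\,dt\bigg)^{1/2}\le10\e\bigg(\int\big\|\tilde wf_n+R_{\tilde w}[\mu_n]\big\|_{\tilde\nu_n}^2\,dt\bigg)^{1/2}\le10\e\big(X^{1/2}+\Lambda_{\tilde w}\ell^{1/2}\big).
\]
Now apply the Cauchy--Schwarz inequality to the right-hand side of \eqref{eq:id}.
\end{proof}

The left-hand side of \eqref{eq:work} contains the dissipation, and the right-hand side contains it with a small factor. This leads to an estimate of Caccioppoli type, in which the initial data play no role. Example \ref{ex:source} shows that its dependence on $t$ is sharp.

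\begin{lemma}[Universal bound on the dissipation]\label{lem:diss}
Let $T>0$, and let $U\subset\Omega$ be compact, or $U=\Omega=\R^2$. There is a constant $C$, depending only on $T$, $U$, $\Omega$, $\|F\|_\infty$, $c_0$ and $c_1$, such that for all large $n$ every solution to \eqref{eq:part} satisfies
\[
 \int_t^{2t}\!\!\int_U\big(|f_n|^2+|v_n|^2\big)\,d\mu_n\,ds\le C\qquad\text{for all }0<t\le T .
\]
\end{lemma}

\begin{proof}
Let $d:=\min\{1,\frac12\dist(U,\partial\Omega)\}$ and suppose that $\delta_n<d$. For $\lambda\in[0,1]$ we set
\[
 Q_\lambda:=[t-\lambda t/2,\,2t+\lambda t]\times\{x\mid\dist(x,U)\le\lambda d\},\qquad X(\lambda):=\iint_{Q_\lambda}\big(|f_n|^2+|v_n|^2\big)\,d\mu_n\,ds .
\]
We have $X(1)<\infty$, because the curves $z_i$ are locally Lipschitz and $|f_n|\le C(1+|v_n|)$.

Let $0\le\lambda<\lambda'\le1$, and write $\gamma:=\lambda'-\lambda$ and $X':=X(\lambda')$. We choose cut-off functions with $w=1$ on $Q_\lambda$, $\tilde w=1$ on $\supp w$, $\supp\tilde w\subset Q_{\lambda'}$, and
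\[
 |\nabla w|+|\nabla\tilde w|\le C/\gamma,\qquad|\partial_sw|\le C/(\gamma t).
\]
If $U=\R^2$, we take them independent of $x$. We apply Lemma \ref{lem:work} with $\ell=3t$ and $\e:=\theta\gamma\sqrt t$, where $\theta\in(0,1]$ is chosen below. The right-hand side of \eqref{eq:work} is at most
\[
 C\theta\big(1+\sqrt{tX'}\big)\big(\sqrt{X'}+\sqrt t/\gamma\big)\le C\theta\,(X'+\gamma^{-2}).
\]
Furthermore $|K_\e*\nu_n-R_w[\mu_n]|\le1/(2\e)+\Lambda_w\le C/(\theta\gamma\sqrt t)$. So the second integral in \eqref{eq:work} has modulus at most $C(\theta\gamma)^{-1}\sqrt{X'}\le\theta X'+C\theta^{-3}\gamma^{-2}$. By \eqref{eq:coerc},
\[
 c_0X(\lambda)\le\iint w^2f_n\cdot v_n\,d\mu_n\,ds+3c_1t\le C\theta X'+C\theta^{-3}\gamma^{-2},
\]
with $C$ independent of $\theta$. For a fixed, sufficiently small $\theta$ we obtain
\[
 X(\lambda)\le\tfrac18X(\lambda')+C(\lambda'-\lambda)^{-2}.
\]
We iterate this inequality along $\lambda_j:=1-2^{-j}$, as in \cite{GG82}. This gives, for every $N$,
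\[
 X(0)\le8^{-N}X(1)+C\sum_{j<N}8^{-j}4^{j+1}.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are four steps. Step 1 provides the limit, and Step 2 identifies its force. Step 3, the core of the proof, shows that the product of the weakly convergent sequences $f_n$ and $v_n$ converges to the product of their limits. Step 4 deduces the mobility law. We do not relabel subsequences.

\smallskip
\emph{Step 1: Compactness.}\\
Let $T$ and $U$ be as in Lemma \ref{lem:diss}. We claim that
\begin{equation}\label{eq:holder}
 \int_s^t\!\!\int_U|v_n|\,d\mu_n\,dt'\le C\sqrt{t-s}\qquad\text{for }0\le s<t\le T .
\end{equation}
If $s\ge t/2$, this follows from Lemma \ref{lem:diss} and the Cauchy--Schwarz inequality. If $s<t/2$, we sum this first case over the intervals $[2^{-j-1}t,2^{-j}t]$, $j\ge0$, and obtain the bound $C\sqrt t\le C\sqrt{2(t-s)}$.

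By \eqref{eq:holder}, for each $\varphi\in C_c^1(\Omega)$ the functions $t\mapsto\int\varphi\,d\mu_n(t)$ are uniformly $\frac12$-H\"older continuous on $[0,T]$ for large $n$. The Ascoli--Arzel\`a theorem and a diagonal argument give a subsequence with $\mu_n(t)\to\rho_t$ vaguely for all $t\ge0$, and the curve $\rho$ is vaguely continuous. If $\Omega=\R^2$, then \eqref{eq:holder} with $U=\R^2$ gives $\frac1n\sum_i|z_i(t)-z_i(0)|\le C\sqrt t$. Hence tightness propagates in time, which proves the last assertion of the theorem.

By Lemma \ref{lem:diss} and (F2), the first two convergences in \eqref{eq:conv} hold along a further subsequence, with $f,v\in L^2_{\rm loc}(\rho_t\,dt)$. The equation $\partial_t\mu_n+\dv(\mu_nv_n)=0$ holds at distance greater than $\delta_n$ from $\partial\Omega$, and it passes to the limit. This proves (i) of Definition \ref{def:sol}.

\smallskip
\emph{Step 2: Identification of the force.}\\
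From now on $w$ is a cut-off function with compact support, $\nu_n:=w\mu_n$ and $\nu_t:=w(t,\cdot)\rho_t$. Let $h_n:=wf_n+R_w[\mu_n]$ be the self-force of $\nu_n$. By the second estimate in \eqref{eq:key},
\[
 (\nu_n\otimes\nu_n)\big(\{|x-y|<\e\}\big)\le6\e\|h_n\|_{\nu_n}+\frac1n .
\]
By Lemma \ref{lem:diss} and Fatou's lemma, $\liminf_n\|h_n(t)\|_{\nu_n(t)}<\infty$ for a.e.~$t$. For such $t$ we let $n\to\infty$ and then $\e\to0$, and find that $\nu_t\otimes\nu_t$ does not charge the diagonal. Using countably many $w$, we conclude that $\rho_t$ has no atoms for a.e.~$t$.

For $\varphi\in C_c^\infty(\Omega;\R^2)$ let $k_\varphi(x,y):=\frac12[k(x,y)\cdot\varphi(x)+k(y,x)\cdot\varphi(y)]$. Then
\begin{equation}\label{eq:weakf}
 \int f_n\cdot\varphi\,d\mu_n=\iint k_\varphi\,d\mu_n\,d\mu_n+\int F\cdot\varphi\,d\mu_n .
\end{equation}
The kernel $k_\varphi$ is bounded and continuous off the diagonal. By \eqref{eq:kprop} it tends to $0$ outside the compact subsets of $\Omega\times\Omega$. By (F1), the right-hand side of \eqref{eq:weakf} converges, boundedly and for a.e.~$t$, to the same expression with $\rho_t$ in place of $\mu_n$. We integrate against test functions of time, and let $\varphi$ run through a countable dense family. This shows that, for a.e.~$t$, \eqref{eq:weakf} holds with $(f,\rho_t)$ in place of $(f_n,\mu_n)$ for all $\varphi$. By Definition \ref{def:force}, this is (ii).

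\smallskip
\emph{Step 3: Convergence of the dissipated power.}\\
We prove that
\begin{equation}\label{eq:power}
 \iint w^2f_n\cdot v_n\,d\mu_n\,dt\xrightarrow{n\to\infty}\iint w^2f\cdot v\,d\rho_t\,dt .
\end{equation}
Fix $\e>0$ and set
\[
 \Phi_n:=w\,\big(K_\e*\nu_n-R_w[\mu_n]\big),\qquad\Phi:=w\,\big(K_\e*\nu_t-R_w[\rho_t]\big).
\]
These fields are bounded uniformly in $n$ and vanish outside $\supp w$.

Let $t$ be such that $\rho_t$ has no atoms. Then $\Phi(t,\cdot)$ is continuous by dominated convergence. The kernel in \eqref{eq:R} is bounded and jointly continuous off the diagonal. It tends to $0$ as $y$ leaves the compact subsets of $\Omega$, locally uniformly in $x$. If $x_n\to x\in\Omega$, we can therefore apply (F1) to the measures $\delta_{x_n}\otimes\mu_n(t)$, and obtain $\Phi_n(t,x_n)\to\Phi(t,x)$. Thus $\Phi_n(t,\cdot)\to\Phi(t,\cdot)$ uniformly for a.e.~$t$. By Lemma \ref{lem:diss} and dominated convergence,
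\[
 \iint(\Phi_n-\Phi)\cdot v_n\,d\mu_n\,dt\to0 .
\]
Next, $\Phi$ can be approximated in the norm $(\int\sup_x|\cdot|^2\,dt)^{1/2}$ by continuous fields supported in a fixed compact subset of $(0,\infty)\times\Omega$. By Lemma \ref{lem:diss}, this norm controls the pairing with $v_n\mu_n\,dt$ uniformly in $n$, and also the pairing with $v\rho_t\,dt$. We conclude that
\[
 \iint\Phi_n\cdot v_n\,d\mu_n\,dt\to\iint\Phi\cdot v\,d\rho_t\,dt .
\]
Lemmas \ref{lem:work} and \ref{lem:diss} now yield a constant $C_w$, independent of $\e$, such that
\begin{equation}\label{eq:almost}
 \limsup_{n\to\infty}\bigg|\iint w^2f_n\cdot v_n\,d\mu_n\,dt-\iint\big(K_\e*\nu_t-R_w[\rho_t]\big)\cdot v\,d\nu_t\,dt\bigg|\le C_w\,\e .
\end{equation}

It remains to let $\e\to0$. By Step 2 and Lemma \ref{lem:loc}, for a.e.~$t$ the measure $\nu_t$ has self-force $h_t:=wf+R_w[\rho_t]$, and $\int\|h_t\|_{\nu_t}^2\,dt<\infty$. By Lemma \ref{lem:key}, $K_\e*\nu_t\rightharpoonup h_t$ in $L^2(\nu_t)$ and $\|K_\e*\nu_t\|_{\nu_t}\le2\|h_t\|_{\nu_t}$. By dominated convergence in $t$, the second integral in \eqref{eq:almost} tends to $\iint wf\cdot v\,d\nu_t\,dt$. This proves \eqref{eq:power}.

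Every smooth test function is a linear combination of squares of cut-off functions, and the measures $(f_n\cdot v_n)\mu_n\,dt$ are locally bounded. So \eqref{eq:power} gives the third convergence in \eqref{eq:conv}.

\smallskip
\emph{Step 4: Identification of the mobility law.}\\
Let $(\xi,\eta)$ be a point of the graph of $\cA$. Since $v_n\in\cA(f_n)$ and $\cA$ is monotone,
\[
 \iint w^2\,(f_n-\xi)\cdot(v_n-\eta)\,d\mu_n\,dt\ge0 .
\]
We expand the product and use \eqref{eq:conv} in each term. As $w$ is arbitrary, we obtain $(f-\xi)\cdot(v-\eta)\ge0$ $\rho_t\,dt$-almost everywhere. Outside a single null set this holds for a countable dense subset of the graph, and hence for the whole graph. Since $\cA$ is maximal, $v\in\cA(f)$ outside that null set. This is (iii).
\end{proof}

\section{Convergence of the $D$-MMS to the continuum model}\label{sec:MMS}

The Euler--Lagrange equation of \eqref{eq:MMS} controls only the component of each force along the chosen glide direction. We therefore do not estimate the discrete forces. Instead, we derive an energy-dissipation inequality for the limit, and apply Theorem \ref{thm:chain} to it. We write $E(\rho):=\cW(\rho)+\int V\,d\rho$.

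\begin{theorem}\label{thm:MMS}
Let $\Omega=\R^2$, $\cA=\cA_\cG$ and $F=-\nabla V$, where $V\in C^2(\R^2)$ has bounded first and second derivatives. Let $\tau_n\to0$, let $(\bZ_n^m)_m$ solve \eqref{eq:MMS} with $\tau=\tau_n$, and let $\overline\mu_n(t)$ be the empirical measure of $\overline\bZ_n(t):=\bZ_n^{\lfloor t/\tau_n\rfloor}$. Suppose that
\[
 \overline\mu_n(0)\to\rho_0\ \text{ narrowly},\qquad\sup_n\int|x|^2\,d\overline\mu_n(0)<\infty,\qquad E_n(\bZ_n^0)\to E(\rho_0)<\infty .
\]
Then there are a subsequence and a solution $(\rho_t)_{t\ge0}$ to \eqref{eq:cont} such that, for every $t\ge0$, we have $\overline\mu_n(t)\to\rho_t$ narrowly, $E_n(\overline\bZ_n(t))\to E(\rho_t)$, and
\begin{equation}\label{eq:EDE}
 E(\rho_t)+\int_0^t\!\!\int\big(\psi(v)+\psi^*(f)\big)\,d\rho_s\,ds=E(\rho_0).
\end{equation}
\end{theorem}

\begin{proof}
By a diagonal argument it suffices to work on an interval $[0,T]$. We write $\tau=\tau_n$, and note that $\psi(u)=\frac12|u|^2$ for $u\in\R\cG$.

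\smallskip
\emph{Step 1: Compactness and lower bounds.}\\
Let $M(\bZ):=(\frac1n\sum_i|z_i|^2)^{1/2}$. Then $E_n\ge-C(1+M)$, and $E_n$ and $D$ are lower semicontinuous, so the minimisers in \eqref{eq:MMS} exist. Let $\hat\mu_n(t)$ be the empirical measure of the piecewise affine interpolant of $(\bZ_n^m)_m$, and let $\hat v_n$ be its velocity field. We set
\[
 \mathcal D_m:=\sum_{l<m}\frac{D^2(\bZ_n^l,\bZ_n^{l+1})}{2n\tau}=\int_0^{m\tau}\!\!\int\psi(\hat v_n)\,d\hat\mu_n\,ds .
\]
The competitor $\bY=\bZ_n^l$ in \eqref{eq:MMS} gives $E_n(\bZ_n^m)+\mathcal D_m\le E_n(\bZ_n^0)$. Moreover, $M(\bZ_n^m)\le M(\bZ_n^0)+(2m\tau\mathcal D_m)^{1/2}$. Hence $\mathcal D_m$ and $M(\bZ_n^m)$ are bounded uniformly in $n$ for $m\tau\le T+1$.

It follows that the curves $\hat\mu_n$ have bounded second moments and are uniformly $\frac12$-H\"older continuous in the $1$-Wasserstein distance. Their distance to $\overline\mu_n$ is at most $C\sqrt\tau$. Along a subsequence, $\hat\mu_n(t)$ and $\overline\mu_n(t)$ therefore converge in this distance, for all $t\in[0,T]$, to a continuous curve $\rho_t$. By (F2) there is $v\in L^2(\rho_t\,dt)$ such that $\partial_t\rho+\dv(\rho v)=0$ and
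\begin{equation}\label{eq:lscD}
 \int_0^t\!\!\int\psi(v)\,d\rho_s\,ds\le\liminf_{n\to\infty}\mathcal D_{\lfloor t/\tau\rfloor}.
\end{equation}

Since $L\ge L_\e$, we have $E_n(\overline\bZ_n(t))\ge\cW_\e(\overline\mu_n(t))+\int V\,d\overline\mu_n(t)-L_\e(0)/(2n)$. The functions $L_\e$ and $V$ are Lipschitz. Letting $n\to\infty$ and then $\e\to0$, we obtain
\begin{equation}\label{eq:lscE}
 E(\rho_t)\le\liminf_{n\to\infty}E_n(\overline\bZ_n(t))\le E(\rho_0).
\end{equation}
In particular, no $\rho_t$ has atoms.

\smallskip
\emph{Step 2: Competitors along glide directions.}\\
We call $\varphi\in C_c^\infty((0,T)\times\R^2;\R^2)$ \emph{admissible} if it takes values in $\R\cG$. For such $\varphi$ we use in \eqref{eq:MMS} the competitor $y_i:=z_i^m+\tau\varphi(m\tau,z_i^m)$. By Taylor's formula,
\[
 L(x+u)\le L(x)-K(x)\cdot u+2|u|^2/|x|^2\qquad\text{for }|u|\le|x|/2 .
\]
We apply this with $x=z_i^m-z_j^m$ and $u=(y_i-y_j)-x$, for which $|u|\le\tau\|\nabla\varphi\|_\infty|x|$. For small $\tau$ we obtain
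\[
 E_n(\bZ_n^{m+1})+\frac{D^2(\bZ_n^m,\bZ_n^{m+1})}{2n\tau}+\tau J\big(\overline\mu_n(m\tau),\varphi(m\tau,\cdot)\big)\le E_n(\bZ_n^m)+C_\varphi\tau^2,
\]
where
\[
 J(\mu,\zeta):=\langle\cK(\mu),\zeta\rangle-\int\big(\nabla V\cdot\zeta+\psi(\zeta)\big)\,d\mu .
\]
The constant $C_\varphi$ depends neither on $n$ nor on the distances between the dislocations.

We sum over $m<\lfloor t/\tau\rfloor$ and let $n\to\infty$. Since $\rho_s$ has no atoms, the terms containing $J$ converge by (F1) and dominated convergence. With \eqref{eq:lscD} we find
\begin{equation}\label{eq:preEDI}
 \limsup_{n\to\infty}E_n(\overline\bZ_n(t))+\int_0^t\!\!\int\psi(v)\,d\rho_s\,ds+\int_0^tJ\big(\rho_s,\varphi(s,\cdot)\big)\,ds\le E(\rho_0).
\end{equation}

\smallskip
\emph{Step 3: Optimisation over $\varphi$.}\\
First take $t=T$ and $\varphi=\beta\bg$, with $\bg\in\cG$ and a scalar test function $\beta$. By \eqref{eq:preEDI} and \eqref{eq:lscE},
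\[
 \int_0^T\Big(\langle\cK(\rho_s),\beta\bg\rangle-\int\beta\,\nabla V\cdot\bg\,d\rho_s\Big)ds\le C+\frac12\int_0^T\!\!\int\beta^2\,d\rho_s\,ds .
\]
The left-hand side is linear in $\beta$, so it is a bounded functional on $L^2(\rho_s\,ds)$. Since $\cG$ spans $\R^2$, the Riesz representation theorem provides $f\in L^2(\rho_s\,ds;\R^2)$ such that $f(s,\cdot)$ is the force of $\rho_s$ for a.e.~$s$. The last integral in \eqref{eq:preEDI} then equals $\int_0^t\int(f\cdot\varphi-\psi(\varphi))\,d\rho_s\,ds$.

Now partition $(0,t)\times\R^2$ into Borel sets $B_\bg$, $\bg\in\cG$, such that $\bg\cdot f=\|f\|_*$ on $B_\bg$. The field $\varphi_*:=\sum_\bg\mathbf 1_{B_\bg}(\bg\cdot f)\,\bg$ satisfies $f\cdot\varphi_*-\psi(\varphi_*)=\psi^*(f)$. It is a limit in $L^2(\rho_s\,ds)$ of admissible fields. Indeed, by inner regularity we may replace the sets $B_\bg$ by compact subsets $B'_\bg$, with an arbitrarily small error. These have pairwise disjoint open neighbourhoods $O_\bg$. We approximate $\mathbf 1_{B'_\bg}(\bg\cdot f)$ by $\beta_\bg\in C_c^\infty(O_\bg)$, and then $\sum_\bg\beta_\bg\,\bg$ is admissible. Therefore \eqref{eq:preEDI} implies
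\begin{equation}\label{eq:EDI}
 \limsup_{n\to\infty}E_n(\overline\bZ_n(t))+\int_0^t\!\!\int\big(\psi(v)+\psi^*(f)\big)\,d\rho_s\,ds\le E(\rho_0).
\end{equation}

\smallskip
\emph{Step 4: Conclusion.}\\
Theorem \ref{thm:chain} applies with $h=f+\nabla V$, and gives $E(\rho_0)=E(\rho_t)+\int_0^t\int f\cdot v\,d\rho_s\,ds$. Hence \eqref{eq:EDI} reads
\[
 \Big[\limsup_{n\to\infty}E_n(\overline\bZ_n(t))-E(\rho_t)\Big]+\int_0^t\!\!\int\big[\psi(v)+\psi^*(f)-f\cdot v\big]\,d\rho_s\,ds\le0 .
\]
The first bracket is non-negative by \eqref{eq:lscE}, and the second by the Fenchel--Young inequality. So both vanish. The first gives the convergence of the energies. The second gives $v\in\partial\psi^*(f)=\cA_\cG(f)$ almost everywhere, and \eqref{eq:EDE}.
\end{proof}

\section{Generalisations of Theorem \ref{thm:main}}\label{sec:gen}

\subsection{Convergence of the full sequence}\label{ssec:full}

The modulated energy argument of \cite{Due16,Ser20} is compatible with a monotone mobility law. Theorem \ref{thm:chain} allows us to apply it to the possibly singular limits in Theorem \ref{thm:main}.

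\begin{proposition}\label{prop:ws}
Let $\Omega=\R^2$. Let $\bar\rho\in L^\infty((0,T)\times\R^2)$ be a narrowly continuous curve of probability densities with $\partial_t\bar\rho+\dv(\bar\rho\bar v)=0$. Suppose that $\bar v$ is bounded, is Lipschitz in $x$ uniformly in $t$, and satisfies $\bar v\in\cA(K*\bar\rho_t+F)$ on all of $\R^2$ for a.e.~$t$. Consider solutions to \eqref{eq:part} such that $\mu_n(0)\to\bar\rho_0$ narrowly, with bounded first moments and bounded initial energies $W_n$. Then $\mu_n(t)\to\bar\rho_t$ narrowly for all $t\in[0,T]$, along the full sequence.
\end{proposition}

\begin{proof}
Let $\rho$ be any limit provided by Theorem \ref{thm:main}; it suffices to show that $\rho=\bar\rho$. We have
\[
 W_n(T)\ge-\int|x|\,d\mu_n(T)\ge-C-\int_0^T\|v_n\|_{\mu_n}\,dt .
\]
Hence \eqref{eq:Wn} bounds $f_n$ and $v_n$ in $L^2(\mu_n\,dt)$ on all of $(0,T)\times\R^2$. Theorem \ref{thm:chain} therefore applies to $\rho$, with $h:=f-F$. It also applies to $\bar\rho$, with $\bar h:=K*\bar\rho_t$.

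Let $\omega_t:=\rho_t-\bar\rho_t$. This signed measure has total mass zero, finite energy and finite first moment, and so
\[
 H(t):=\frac12\iint L(x-y)\,d\omega_t\,d\omega_t=\frac1{4\pi}\int_{\R^2}|K*\omega_t|^2\,dx .
\]
The mixed term in $H$ can be differentiated by regularising $L$, because $\int|x-y|^{-1}\,d\bar\rho_t(y)$ is bounded. Thus $H$ is absolutely continuous, and
\[
 H'=-\int(h-\bar h)\cdot v\,d\rho_t+\int(K*\omega_t)\cdot\bar v\,d\bar\rho_t .
\]
By monotonicity, $(h-\bar h)\cdot(v-\bar v)\ge0$ holds $\rho_t$-a.e. We may thus replace $v$ by $\bar v$ to get an upper bound. Using \eqref{eq:self} with $\varphi=\bar v$, we obtain
\[
 H'\le-\frac12\iint K(x-y)\cdot\big(\bar v(x)-\bar v(y)\big)\,d\omega_t\,d\omega_t=\frac1{2\pi}\int\nabla\bar v:\Big(u\otimes u-\frac12|u|^2\,\mathrm{Id}\Big)\,dx,
\]
where $u:=K*\omega_t$. For smooth $\omega_t$, the last equality follows from $\dv(u\otimes u-\frac12|u|^2\mathrm{Id})=2\pi\omega_tu$. The general case follows by mollification, since $\omega_t$ has no atoms and $u\in L^2(\R^2)$. Hence $H'\le CH$. As $H(0)=0$, we conclude that $H=0$.
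\end{proof}

For the law \eqref{eq:CG}, the hypothesis on $\bar v$ holds if the force $K*\bar\rho_t+F$ is Lipschitz and selects the same glide direction everywhere. Whether bounded solutions are unique in the presence of cross-slip remains open.

\subsection{Dislocations of both signs}\label{ssec:signs}

Suppose that the crystal also contains at most $n$ negative dislocations, with empirical measure $\mu_n^-(t)$. For the positive dislocations this amounts to replacing $F$ in \eqref{eq:part} by
\[
 F_n(t,x):=F(t,x)-\int k(x,y)\,d\mu_n^-(t)(y).
\]

\begin{proposition}\label{prop:signs}
Let $Q=(t_1,t_2)\times\Omega'$ be an open cylinder in $(0,\infty)\times\Omega$ which contains no negative dislocation. Suppose that inside $Q$ the positive dislocations are distinct, follow locally Lipschitz curves which obey \eqref{eq:part} with $F_n$, and are neither created nor removed. Outside $Q$ the dynamics is arbitrary and may include annihilation. If $\mu_n(t)\to\rho_t$ and $\mu_n^-(t)\to\rho_t^-$ vaguely in $\Omega$ for a.e.~$t\in(t_1,t_2)$, then $\rho$ satisfies \textup{(i)--(iii)} of Definition \ref{def:sol} in $Q$, with $F$ replaced by $F-\int k(\cdot,y)\,d\rho_t^-(y)$.
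\end{proposition}

\begin{proof}
By \eqref{eq:kprop}, the fields $F_n$ are uniformly bounded on compact subsets of $Q$, and $F_n(t,\cdot)$ converges locally uniformly in $\Omega'$ for a.e.~$t$. Lemmas \ref{lem:work} and \ref{lem:diss} use only this bound and the dynamics in the support of the cut-off functions. After a shift of the origin of time, they apply on all sufficiently small cylinders in $Q$. Hence $f_n$ and $v_n$ are locally bounded in $L^2(\mu_n\,dt)$ in $Q$, and (F2) gives $f$, $v$ and (i). Steps 2--4 of the proof of Theorem \ref{thm:main} use in addition only the convergence of $\mu_n(t)$ and $F_n(t,\cdot)$ for a.e.~$t$. They apply with $w$ and $\varphi$ supported in $Q$ and $\Omega'$, respectively.
\end{proof}

Where the two signs mix, the inequality \eqref{eq:three} would have to be integrated against a signed measure, and the proof of Lemma \ref{lem:key} fails. Tightly bound dipoles may then dissipate energy on scales which the densities do not resolve. We leave open which mobility law governs such mixtures.

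\begin{thebibliography}{GvMPS20}

\bibitem[ADGP16]{ADGP16} R.~Alicandro, L.~De Luca, A.~Garroni, and M.~Ponsiglione. Dynamics of discrete screw dislocations on glide directions. \emph{J. Mech. Phys. Solids}, 92:87--104, 2016.

\bibitem[ADGP17]{ADGP17} R.~Alicandro, L.~De Luca, A.~Garroni, and M.~Ponsiglione. Minimising movements for the motion of discrete screw dislocations along glide directions. arXiv:1703.04485, 2017.

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem[BCF18]{BCF18} F.~Bolley, D.~Chafa\"{\i}, and J.~Fontbona. Dynamics of a planar Coulomb gas. \emph{Ann. Appl. Probab.}, 28:3152--3183, 2018.

\bibitem[BFLM15]{BFLM15} T.~Blass, I.~Fonseca, G.~Leoni, and M.~Morandotti. Dynamics for systems of screw dislocations. \emph{SIAM J. Appl. Math.}, 75:393--419, 2015.

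\bibitem[Bre73]{Bre73} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem[BvMM17]{BvMM17} G.~A. Bonaschi, P.~van Meurs, and M.~Morandotti. Dynamics of screw dislocations: a generalised minimising-movements scheme approach. \emph{European J. Appl. Math.}, 28:636--655, 2017. arXiv:1509.01019.

\bibitem[CG99]{CG99} P.~Cermelli and M.~E. Gurtin. The motion of screw dislocations in crystalline materials undergoing antiplane shear: glide, cross-slip, fine cross-slip. \emph{Arch. Ration. Mech. Anal.}, 148:3--52, 1999.

\bibitem[Del91]{Del91} J.-M. Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.}, 4:553--586, 1991.

\bibitem[Due16]{Due16} M.~Duerinckx. Mean-field limits for some Riesz interaction gradient flows. \emph{SIAM J. Math. Anal.}, 48:2269--2300, 2016.

\bibitem[Fil88]{Fil88} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

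\bibitem[GG82]{GG82} M.~Giaquinta and E.~Giusti. On the regularity of the minima of variational integrals. \emph{Acta Math.}, 148:31--46, 1982.

\bibitem[GvMPS20]{GvMPS20} A.~Garroni, P.~van Meurs, M.~A. Peletier, and L.~Scardia. Convergence and non-convergence of many-particle evolutions with multiple signs. \emph{Arch. Ration. Mech. Anal.}, 235:3--49, 2020.

\bibitem[HM17]{HM17} T.~Hudson and M.~Morandotti. Properties of screw dislocation dynamics: time estimates on boundary and interior collisions. \emph{SIAM J. Appl. Math.}, 77:1678--1705, 2017.

\bibitem[JQWZ26]{JQWZ26} N.~Jiang, Z.~Qiao, J.~Wu, and J.~Zhang. Quantitative mean-field limits for repulsive Coulomb flows at bounded density and Riesz weak--strong stability. arXiv:2608.16655, 2026.

\bibitem[LZ00]{LZ00} F.~Lin and P.~Zhang. On the hydrodynamic limit of Ginzburg--Landau vortices. \emph{Discrete Contin. Dyn. Syst.}, 6:121--142, 2000.

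\bibitem[Mel95]{Mel95} M.~S. Melnikov. Analytic capacity: discrete approach and curvature of measure. \emph{Sb. Math.}, 186:827--846, 1995.

\bibitem[Min62]{Min62} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem[MPS17]{MPS17} M.~G. Mora, M.~A. Peletier, and L.~Scardia. Convergence of interaction-driven evolutions of dislocations with Wasserstein dissipation and slip-plane confinement. \emph{SIAM J. Math. Anal.}, 49:4149--4205, 2017.

\bibitem[MV95]{MV95} M.~S. Melnikov and J.~Verdera. A geometric proof of the $L^2$ boundedness of the Cauchy integral on Lipschitz graphs. \emph{Internat. Math. Res. Notices}, (7):325--331, 1995.

\bibitem[NS26]{NS26} Q.~H. Nguyen and S.~Serfaty. Singular mean-field limits via a multiscale mollification metric. arXiv:2607.10686, 2026.

\bibitem[Sch96]{Sch96} S.~Schochet. The point-vortex method for periodic weak solutions of the 2-D Euler equations. \emph{Comm. Pure Appl. Math.}, 49:911--965, 1996.

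\bibitem[Ser20]{Ser20} S.~Serfaty. Mean field limit for Coulomb-type flows (appendix with M.~Duerinckx). \emph{Duke Math. J.}, 169:2887--2935, 2020.

\bibitem[SS04]{SS04} E.~Sandier and S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.}, 57:1627--1672, 2004.

\bibitem[Tol14]{Tol14} X.~Tolsa. \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}. Birkh\"auser, 2014.

\bibitem[TV06]{TV06} X.~Tolsa and J.~Verdera. May the Cauchy transform of a non-trivial finite measure vanish on the support of the measure? \emph{Ann. Acad. Sci. Fenn. Math.}, 31:479--494, 2006.

\bibitem[vMPP22]{vMPP22} P.~van Meurs, M.~A. Peletier, and N.~Po\v{z}\'ar. Discrete-to-continuum convergence of charged particles in 1D with annihilation. \emph{Arch. Ration. Mech. Anal.}, 246:241--297, 2022.

\end{thebibliography}

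\end{document}
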